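\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmm}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\cs}{\mathfrak{c}}
\newcommand{\gX}{X^{\mathrm{gen}}}
\newcommand{\gU}{U^{\mathrm{gen}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\SDec}{\operatorname{SDec}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
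\newcommand{\rk}{\operatorname{rk}}
\newcommand{\norm}{\mathrm{norm}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\sdec}{\mathrm{sdec}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\gSL}{\mathbf{SL}}
\newcommand{\gSO}{\mathbf{SO}}
\newcommand{\gPGO}{\mathbf{PGO}}
\newcommand{\gmu}{\boldsymbol{\mu}}

\title[Central characters and invariants of degree 3]{Central characters, invariants of degree 3 and cycles on a versal flag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11E72, 14M17, 14C15}
\keywords{cohomological invariant, versal torsor, Chow group, Steinberg basis, Dynkin index}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Merkurjev, Neshitov and Zainoulline relating the degree 3 invariants of a split semisimple group to the torsion in the second Chow group of its versal flag. We describe semi-decomposable invariants by pairs of representations with equal dimensions and equal central characters. For simple groups, their decomposability then follows from an elementary congruence between the size of a Weyl orbit and its Dynkin index.
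\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a split semisimple group over an arbitrary field $F$, with a split maximal torus $T$, a Borel subgroup $B\supset T$ and Weyl group $W$. A theorem of Merkurjev, Neshitov and Zainoulline \cite{MNZ} compares three objects attached to $G$: the {\em cycles} on its versal flag, its {\em cohomological invariants}, and the {\em Chern classes} of characters. Our aim is to give a short proof of this theorem.

\medskip

To define the first object, take a $G$-torsor $U\to U/G$ whose total space is an invariant open subset of a representation and has an $F$-point. Its fiber $\gU$ over $K=F(U/G)$ is the {\em versal torsor} \cite[I, \S5]{GMS}, and the $K$-variety $\gX=\gU/B$ is the {\em versal flag}. The torsion in $\CH^2$ of twisted flag varieties was studied by Karpenko \cite{Ka} for Severi--Brauer varieties, by Peyre \cite{Pe} in terms of Galois cohomology, and by Garibaldi and Zainoulline \cite{GZ} for strongly inner groups.

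\medskip

The second object goes back to Serre and Rost \cite{GMS}. Write $H^d(L,d-1)$ for $H^d(L,\Q/\Z(d-1))$. An element $a$ of $\Inv^d(G,d-1)_\norm$ assigns a class $a(Y)\in H^d(L,d-1)$ to each $G$-torsor $Y$ over each field $L\supseteq F$, compatibly with field extensions, and vanishes on trivial torsors. An invariant $a$ of degree $3$ is {\em semi-decomposable} \cite{MNZ} if each of its values has the form
\begin{equation}\label{cup}
a(Y)=\sum_i\phi_i\cup b_i(Y),\qquad \phi_i\in L^\times,\quad b_i\in\Inv^2(G,1)_\norm .
\end{equation}
It is {\em decomposable} if one such formula, with $\phi_i\in F^\times$, serves for all $Y$. These conditions define subgroups $\Inv^3(G,2)_\sdec\supseteq\Inv^3(G,2)_\dec$. The quotient of $\Inv^3(G,2)_\norm$ by the smaller one is denoted by $\Inv^3(G,2)_\ind$. Merkurjev \cite{Me16} expressed it in terms of the character lattice $T^*$.

\medskip

For the third object, let $\Lambda\supseteq T^*$ be the weight lattice and let $\tI$ be the augmentation ideal of $\Z[\Lambda]$. Then $\tI^W$ consists of the virtual characters of rank zero of the simply connected cover $\tG$. Let $(\tI^W)$ be the ideal it generates in $\Z[\Lambda]$. Using the second Chern class $c_2\colon\Z[T^*]\to\Sym^2(T^*)$, put
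\[
\Dec(G)=c_2(\Z[T^*]^W),\qquad \SDec(G)=c_2\bigl((\tI^W)\cap\Z[T^*]\bigr).
\]

\begin{thmm}[Merkurjev--Neshitov--Zainoulline]
For every split semisimple group $G$ over a field there are an exact sequence
\[
0\to\tfrac{\Inv^3(G,2)_\sdec}{\Inv^3(G,2)_\dec}\to\Inv^3(G,2)_\ind\to\CH^2(\gX)_\tors\to0
\]
and an isomorphism $\tfrac{\Inv^3(G,2)_\sdec}{\Inv^3(G,2)_\dec}\simeq\tfrac{\SDec(G)}{\Dec(G)}$.

For simple $G$ every semi-decomposable invariant is decomposable, and consequently $\Inv^3(G,2)_\ind\simeq\CH^2(\gX)_\tors$.
\end{thmm}

Here ``simple'' means that the root system is irreducible. The last assertion fails for $\gSO_4$ (Example~\ref{so4}).

\medskip

The proof of that assertion in \cite{MNZ} relies on the computations of $\Inv^3(G,2)_\ind$ for the individual simple groups in \cite{GMS}, \cite{Me16} and \cite{BR}. In type $A$ it also needs Karpenko's determination of $\CH^2$ of generic Severi--Brauer varieties \cite{Ka}. Types $C$ and $D$ require further arguments, and $\gPGO_8$ was checked by computer. A direct proof for $\gPGO_8$ was found later by Baek, Devyatov and Zainoulline \cite{BDZ}. Non-simple examples are computed in \cite{Ba} and \cite{BDZ}.

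\medskip

We use none of these computations. We observe that $\SDec(G)$ is generated by the differences $c_2(V)-c_2(V')$, where $V$ and $V'$ are representations of $\tG$ of the same dimension on which the kernel of $\tG\to G$ acts by the same character (Lemma~\ref{key}). For a simple group it then suffices to show that, within a coset of $T^*$, the Dynkin index of a Weyl orbit is proportional to its size modulo $\Dec(G)$. This still uses the list of root systems, but comes down to three short calculations with sums of squares.

The proof of the exact sequence becomes shorter as well. A pair $V,V'$ gives isomorphic vector bundles on the flag variety of {\em every} torsor over an infinite field. So we can dispense with the specialization argument of \cite{MNZ}, and with Panin's computation \cite{Pa} of the $K$-theory of twisted flag varieties. We keep the general results on motivic cohomology used in \cite{MNZ}; they are stated as (A)--(C) in Section~\ref{general}.

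\medskip

Several ideas come from earlier work. Passing through $U/B$, both in $K$-theory and in motivic cohomology, is the method of \cite{MNZ}. Steinberg's basis is combined with central characters in \cite{Pa} and \cite{Za}, and reduction modulo $T^*$ is used in types $C$ and $D$ in \cite[\S3]{MNZ}. The closest predecessor of Lemma~\ref{key} is \cite[\S\S2--4]{BDZ}. There, generators of $(\tI^W)\cap\Z[T^*]$ of the same shape as ours are obtained from a study of syzygies, for types $A$ and $C$ with $[\Lambda:T^*]=2$.

\medskip

Section~\ref{general} establishes the exact sequence and the isomorphism. Section~\ref{simple} deals with simple groups and completes the proof. Section~\ref{appl} records a by-product on the ring $K_0(\gX)$.

\section{Central characters, the Chow group and invariants}\label{general}

The versal torsor defined by a product $U\times U'$ is obtained from the one defined by either factor by a purely transcendental extension. Such extensions do not change Chow groups. We may therefore choose $U$ so that its complement in the representation has codimension at least $3$ \cite[Rem.~1.4]{To} and $K$ is infinite.

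\subsubsection*{Chern classes and central characters}

For $x=\sum a_\mu e^\mu\in\Z[\Lambda]$ put $\rk x=\sum a_\mu$. The Chern classes of $x$ are the homogeneous components of $\prod(1+\mu)^{a_\mu}$. Thus $c_1(x)=\sum a_\mu\mu$, and on the kernel of $c_1$ the map $c_2$ is given by the additive formula
\[
c_2(x)=-\tfrac12\sum a_\mu\mu^2 .
\]
This kernel contains the representation ring $R=\Z[\Lambda]^W$ of $\tG$, because $\Lambda^W=0$. For $x\in\tI^W$ both $\sum a_\mu$ and $\sum a_\mu\mu$ vanish, so
\begin{equation}\label{twist}
c_1(e^\lambda x)=0\quad\text{and}\quad c_2(e^\lambda x)=c_2(x)\qquad(x\in\tI^W,\ \lambda\in\Lambda).
\end{equation}

Let $C$ be the kernel of $\tG\to G$. We view its characters as cosets $\chi\in\Lambda/T^*$. Each coset is $W$-stable. Hence $R=\bigoplus_\chi R_\chi$, where $R_\chi$ is spanned by the orbit sums
\[
o_\lambda=\sum_{\mu\in W\lambda}e^\mu,\qquad\lambda\in\chi .
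\]
Equivalently, $R_\chi$ is spanned by the characters of the $\tG$-modules on which $C$ acts through $\chi$. Let $J_\chi$ be the subgroup of elements of rank zero in $R_\chi$. Since $c_2$ kills constants, $\Dec(G)=c_2(J_0)$.

We use Steinberg's theorem \cite{St}: the $R$-module $\Z[\Lambda]$ has a basis consisting of monomials, and the natural map $\Z[\Lambda]\to K_0(G/B)$ has kernel $(\tI^W)$ (see also \cite[\S1]{GZ}).

\begin{lem}\label{key}
We have $\SDec(G)=\sum_{\chi\in\Lambda/T^*}c_2(J_\chi)$.
\end{lem}

\begin{proof}
If $x\in J_\chi$ and $\lambda\in\chi$, then $e^{-\lambda}x\in(\tI^W)\cap\Z[T^*]$. So $c_2(x)\in\SDec(G)$ by~\eqref{twist}.

Conversely, write the basis as $\{e^{-\lambda_i}\}$ and let $\chi_i$ be the coset of $\lambda_i$. An element $\sum e^{-\lambda_i}x_i$ with $x_i\in R$ lies in $(\tI^W)$ exactly when all the $x_i$ have rank zero. It lies in $\Z[T^*]$ exactly when $x_i\in R_{\chi_i}$ for all $i$. Therefore
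\begin{equation}\label{ideal}
(\tI^W)\cap\Z[T^*]=\bigoplus_i e^{-\lambda_i}J_{\chi_i},
\end{equation}
and we apply \eqref{twist} again.
\end{proof}

In particular, $\Dec(G)\subseteq\SDec(G)\subseteq Q(G)$, where $Q(G)=\Sym^2(T^*)^W$.

\subsubsection*{The characteristic map}

Let $Y$ be a $G$-torsor over a field, or let $Y=U$. Every $B$-module defines a vector bundle on $Y/B$. This gives ring homomorphisms $\Z[T^*]\to K_0(Y/B)$ and $\Sym(T^*)\to\CH(Y/B)$, compatible with Chern classes and with pullbacks. We write
\[
\cs_Y\colon\Sym^2(T^*)\to\CH^2(Y/B)
\]
for the second one in degree $2$. By homotopy invariance and localization in the equivariant theories \cite{EG}, \cite{Me05}, the map $\cs_U$ is bijective and $\Z[T^*]\to K_0(U/B)$ is surjective.

\begin{lem}\label{vanish}
For every $G$-torsor $Y$ over an infinite field $L$, the map $\cs_Y$ vanishes on $\SDec(G)$.
\end{lem}

\begin{proof}
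Write $x\in J_\chi$ as $[V]-[V']$, where $V$ and $V'$ are $\tG$-modules of equal dimension on which $C$ acts through $\chi$. Let $\tB\subset\tG$ be the preimage of $B$ and pick $\lambda\in\chi$. Twisting $V$ and $V'$ by the character $-\lambda$ of $\tB$ gives modules over $\tB/C=B$, hence vector bundles $E$ and $E'$ on $Y/B$.

Over an algebraic closure $\bar L$ we have $Y/B\simeq\tG/\tB$, and the bundles become $V\otimes\mathcal L$ and $V'\otimes\mathcal L$ for one and the same line bundle $\mathcal L$. Thus
\[
\Hom(E,E')\otimes_L\bar L\simeq\Hom_{\bar L}(V_{\bar L},V'_{\bar L}).
\]
Since $L$ is infinite, $\Hom(E,E')$ is Zariski dense in this space of square matrices, so it contains an isomorphism (this is the Noether--Deuring argument). Hence $e^{-\lambda}x$ maps to zero in $K_0(Y/B)$, and $\cs_Y(c_2(x))=0$ by \eqref{twist}. Lemma~\ref{key} finishes the proof.
\end{proof}

\begin{lem}\label{versal}
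The map $\cs_{\gU}$ is surjective, and its kernel is $\SDec(G)$.
\end{lem}

\begin{proof}
The variety $\gX$ is the generic fiber of $U/B\to U/G$. By localization, the restriction $\CH^2(U/B)\to\CH^2(\gX)$ is onto, and its kernel is generated by the classes of the codimension $2$ subvarieties $Z$ disjoint from $\gX$.

For such a $Z$, lift $[\mathcal O_Z]\in K_0(U/B)$ to $x\in\Z[T^*]$. The image of $x$ in the Grothendieck group of $\gX_{\bar K}\simeq(G/B)_{\bar K}$ is zero, so $x\in(\tI^W)$. By Riemann--Roch without denominators \cite[Ex.~15.3.1]{Fu},
\[
[Z]=-c_2(\mathcal O_Z)=-\cs_U(c_2(x))\in\cs_U(\SDec(G)).
\]
As $\cs_U$ is bijective, $\ker\cs_{\gU}\subseteq\SDec(G)$. The reverse inclusion is Lemma~\ref{vanish}.
\end{proof}

\begin{cor}\label{torsion}
The map $\cs_{\gU}$ induces $Q(G)/\SDec(G)\simeq\CH^2(\gX)_\tors$.
\end{cor}

\begin{proof}
The group $\Sym^2(T^*)/Q(G)$ is torsion-free. On the other hand, the squares $\lambda^2$ with $\lambda\in T^*$ span $\Sym^2(T^*)\otimes\Q$, and the $W$-average of $\lambda^2$ is a rational multiple of $c_2(o_\lambda)$. So $Q(G)/\Dec(G)$ is finite.
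\end{proof}

\subsubsection*{Invariants as motivic classes}

For a smooth variety $X$ let $\HH(X)$ denote the \'etale motivic cohomology group $\mathbb H^4_{\text{\'et}}(X,\Z(2))$. We need three general results, valid in every characteristic.

\medskip

(A) {\em There is a natural exact sequence}
\[
0\to\CH^2(X)\to\HH(X)\to H^0_{\mathrm{Zar}}(X,\mathcal H^3(\Q/\Z(2)))\to0,
\]
{\em whose last group embeds into $H^3(-,2)$ of the function field} (\cite[Thm.~1.1]{Kahn} and the Bloch--Ogus--Gabber theorem). In particular, $\HH(\Spec L)=H^3(L,2)$.

\medskip

(B) {\em For a $G$-torsor $Y$ over $L$, the kernel of the pullback $H^3(L,2)\to\HH(Y/B)$ consists of the sums on the right-hand side of \eqref{cup}.}

In view of (A), this is the exact sequence
\[
L^\times\otimes\Lambda\to\ker\bigl[H^3(L,2)\to H^3(L(Y/B),2)\bigr]\to\CH^2(Y/B)
\]
of \cite{Me95}, \cite{Pe} and \cite[II, Thm.~8.9]{GMS}. Its second arrow is induced by the pullback. Its first arrow is the cup product with the classes of Tits algebras, and these classes are precisely the normalized invariants of degree $2$ \cite[Thm.~2.4]{BM}.

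\medskip

Say that $\xi\in\HH(U/G)$ {\em represents} an invariant $a$ if $y^*\xi=a(U_y)$ for every field-valued point $y$ of $U/G$. By \cite[Thm.~A]{BM} and (A), every invariant is represented by some class. The classes representing normalized invariants form a group $\HH(U/G)_\norm$, which contains $\CH^2(U/G)$. The third result is Merkurjev's theorem \cite[\S3, Thm.~3.9]{Me16} for split groups.

\medskip

(C) {\em There is a homomorphism $\HH(U/G)_\norm\to Q(G)$, $\xi\mapsto q_\xi$, which takes the second Chern class of a representation to $c_2$ of its character and induces an isomorphism $\Inv^3(G,2)_\ind\simeq Q(G)/\Dec(G)$.}

\begin{lem}\label{pull}
Let $\xi$ represent a normalized invariant $a$, and let $Y$ be a $G$-torsor over an infinite field $L$. Then the pullback of $a(Y)$ to $\HH(Y/B)$ equals $\cs_Y(q_\xi)$.
\end{lem}

\begin{proof}
Let $\pi\colon U/B\to U/G$ be the projection. At the generic point of $U/B$ the torsor $U$ reduces to $B$, so it is trivial and $\pi^*\xi$ vanishes there. By (A), $\pi^*\xi$ lies in the torsion-free group $\CH^2(U/B)$.

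The homomorphisms $\xi\mapsto\pi^*\xi$ and $\xi\mapsto\cs_U(q_\xi)$ agree on $\CH^2(U/G)$, which is generated by second Chern classes of representations \cite[\S3]{To}. By (A), every $\xi$ has a nonzero multiple in that subgroup. Hence $\pi^*\xi=\cs_U(q_\xi)$.

Now $Y\simeq U_y$ for some $L$-point $y$ of $U/G$ \cite[I, \S5]{GMS}. Restrict the last equality to the fiber $Y/B$ of $\pi$ over $y$.
\end{proof}

\begin{thm}\label{first}
The isomorphism in {\rm(C)} maps $\Inv^3(G,2)_\sdec/\Inv^3(G,2)_\dec$ onto $\SDec(G)/\Dec(G)$. Pulling back $a(\gU)$ to $\gX$ gives an exact sequence
\[
0\to\tfrac{\Inv^3(G,2)_\sdec}{\Inv^3(G,2)_\dec}\to\Inv^3(G,2)_\ind\to\CH^2(\gX)_\tors\to0 .
\]
\end{thm}

\begin{proof}
Let $\xi$ represent a normalized invariant $a$. Torsors over finite fields are trivial by Lang's theorem. So, by (A), (B) and Lemma~\ref{pull}, $a$ is semi-decomposable if and only if $\cs_Y(q_\xi)=0$ for all torsors $Y$ over infinite fields. By Lemmas~\ref{vanish} and~\ref{versal}, this holds if and only if $q_\xi\in\SDec(G)$. This proves the first claim. Lemma~\ref{pull} and Corollary~\ref{torsion} now identify the sequence with
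\[
0\to\tfrac{\SDec(G)}{\Dec(G)}\to\tfrac{Q(G)}{\Dec(G)}\to\tfrac{Q(G)}{\SDec(G)}\to0.\qedhere
\]
\end{proof}

\section{Semi-decomposable invariants of simple groups}\label{simple}

By Theorem~\ref{first} and Lemma~\ref{key}, it remains to prove that $c_2(J_\chi)\subseteq\Dec(G)$ for all $\chi$ when $G$ is simple. The counterexample of \cite[Ex.~3.1]{MNZ} shows what can go wrong otherwise.

\begin{ex}\label{so4}
For $G=\gSO_4$ the lattice $T^*$ consists of the weights $\lambda=a\omega_1+b\omega_2$ with $a+b$ even. We have $c_2(o_\lambda)=-\tfrac12|W\lambda|(a^2\omega_1^2+b^2\omega_2^2)$, and either $|W\lambda|=4$ or both $a$ and $b$ are even. So $\Dec(G)\subseteq2\Sym^2(\Lambda)$. But $\omega_1$ and $\omega_2$ lie in the same coset and have orbits of the same size, so $\SDec(G)$ contains $c_2(o_{\omega_1}-o_{\omega_2})=\omega_2^2-\omega_1^2$.
\end{ex}

For the rest of this section $G$ is simple. Choose a $W$-invariant scalar product on $\Lambda\otimes\Q$. The space $\Sym^2(\Lambda\otimes\Q)^W$ is a line, and the linear form $\mu\nu\mapsto-2(\mu,\nu)$ identifies it with $\Q$. Under this identification $c_2(o_\lambda)$ becomes
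\[
N(\lambda)=|W\lambda|\cdot(\lambda,\lambda),
\]
which is the Dynkin index of the orbit up to a constant factor (cf.\ \cite[\S\S1--2]{GZ}). Fix a prime $p$, and let $D\subset\Q$ be the $\Z_{(p)}$-module generated by the $N(\lambda)$ with $\lambda\in T^*$. It corresponds to $\Dec(G)\otimes\Z_{(p)}$.

\begin{prop}\label{congr}
For every coset $\chi\in\Lambda/T^*$ there is $\kappa\in\Q$ such that
\[
N(\lambda)\equiv\kappa\,|W\lambda|\pmod D\qquad\text{for all }\lambda\in\chi .
\]
\end{prop}

The proposition implies the theorem. Indeed, if $x=\sum a_\lambda o_\lambda\in J_\chi$, then
\[
\sum a_\lambda N(\lambda)\equiv\kappa\rk x=0\pmod D .
\]
So $c_2(x)$ lies in $\Dec(G)\otimes\Z_{(p)}$ for every $p$, and therefore in $\Dec(G)$.

\medskip

We now prove the proposition. If the order $k$ of $\chi$ is prime to $p$, then $N(\lambda)=N(k\lambda)/k^2\in D$ and we take $\kappa=0$. So assume that $p$ divides the order of $\chi$. This excludes all simply connected groups, and with them the types $G_2$, $F_4$ and $E_8$. The statement is unaffected by rescaling the scalar product, so we normalize it separately in each case. We use the coordinates of \cite{Bou} and write $s=|W\lambda|$.

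\subsection{\it Type $A_{n-1}$}

Let $G=\gSL_n/\gmu_m$, and let $v$ be the $p$-adic valuation. Represent a weight by $\lambda\in\Z^n$, and put $d=\sum\lambda_i$ and $(\lambda,\lambda)=\sum\lambda_i^2-d^2/n$. The coset $\chi$ is defined by a congruence $d\equiv j\pmod m$. Our assumption means that $v(j)<v(m)$, so $v(d)=v(j)$. A root has $N=2n(n-1)$, and $p\mid n$. Hence $2n\in D$.

The numbers
\[
\frac{sd}{n}=\sum_{\mu\in W\lambda}\mu_1\qquad\text{and}\qquad\frac sn\sum_i\lambda_i^2=\sum_{\mu\in W\lambda}\mu_1^2
\]
are integers of the same parity. It follows that $sj/n\in\Z_{(p)}$ and that $N(\lambda)\equiv sd(n-d)/n\pmod{2n}$. Take $\kappa=j(n-j)/n$. Then
\[
N(\lambda)-\kappa s\equiv\Delta\pmod D,\qquad\text{where }\ \Delta=(d-j)\Bigl(s-\frac{sd}n-\frac{sj}n\Bigr)\in m\Z_{(p)} .
\]

If $v(m)<v(n)$, then $m\in D$ and we are done. To see this, put $l=p^{v(m)}$. The weight $\frac ml(e_1+\dots+e_l)\in T^*$ has
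\[
N=\Bigl(\frac ml\Bigr)^2(n-l)\prod_{i=1}^{l-1}\frac{n-i}i .
\]
This number has valuation $v(m)$, because $v(n-i)=v(i)$ for $1\le i\le l$.

If $v(m)=v(n)$, then $t=(d-j)/n$ lies in $\Z_{(p)}$, and
\[
\Delta=ns\,t(1-t)-2nt\,\frac{sj}n\in2n\Z_{(p)}\subseteq D .
\]

\subsection{\it Types $B_n$, $C_n$ ($n\ge2$) and $D_n$ ($n\ge4$)}

Here $p=2$. Put $\sigma=\sum\lambda_i^2$ and $(\lambda,\lambda)=\sigma/n$, so that $N(\lambda)=s\sigma/n=\sum_{\mu\in W\lambda}\mu_1^2$. Since $2e_1$ lies in the root lattice, $8=N(2e_1)\in D$. A weight outside the root lattice is of one of two kinds.

\medskip

(a) {\em Integer coordinates with odd sum} (types $C$ and $D$). Then $\sigma$ is odd. If only one coordinate is nonzero, then $8\mid\sigma-1$. Otherwise $4\mid N(\lambda)$, because the sign changes in $W$ split $W\lambda$ into orbits of size divisible by $4$ on which $\mu_1^2$ is constant. In both cases
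\[
N(\lambda)-\frac sn=N(\lambda)\,\frac{\sigma-1}\sigma\in8\Z_{(2)}\subseteq D .
\]
In type $D_4$, triality preserves $s$ and $\sigma$ and moves any weight outside the root lattice to one of this kind. So $\kappa=1/n$ works for all groups of type $D_4$, including $\gPGO_8$, and we exclude this type from now on.

\medskip

(b) {\em Coordinates in $\frac12+\Z$} (types $B$ and $D$). Then $\sigma\in\frac n4+2\Z$, and the sign changes show that $2^{n-1}\mid s$. Hence
\[
N(\lambda)-\frac s4\in\frac{2^n}n\,\Z_{(2)}\subseteq D .
\]
The inclusion holds in type $B$ because $2=N(e_1)\in D$, and in type $D$ because $2^n/n\in8\Z_{(2)}$ for $n\ge5$.

\medskip

If all weights in $\chi$ are of the same kind, take $\kappa=1/n$ or $\kappa=1/4$ accordingly. If both kinds occur, the type is $D_n$ and $T^*$ contains a weight of kind (b). For odd $n$ this would force $T^*=\Lambda$, so $n\ge6$. Then both $s/4$ and $s/n$ lie in $8\Z_{(2)}$ for weights of kind (b), and $\kappa=1/n$ works for both kinds.

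\subsection{\it Types $E_6$ and $E_7$}

Here $T^*$ is the root lattice, and $p=3$ or $p=2$ according as the rank $n$ is $6$ or $7$. Let $\sigma$ be the squared length of $\lambda$, with roots of squared length $2$, and put $(\lambda,\lambda)=\sigma/n$. Taking the trace of the invariant form $\sum_{\mu\in W\lambda}\mu^2$ gives $N(\lambda)=\frac12\sum_{\mu\in W\lambda}\langle\mu,\alpha^\vee\rangle^2$ for any root $\alpha$. This is an integer, since $\sum_\mu\langle\mu,\alpha^\vee\rangle=0$.

A root has $N=72\cdot2/6=24$ in type $E_6$ and $N=126\cdot2/7=36$ in type $E_7$. So $3\in D$, respectively $4\in D$. The coset $\chi$ contains a minuscule weight, of squared length $\sigma_0=4/3$, respectively $3/2$. As the root lattice is even, $\sigma=\sigma_0+2t$ with $t\in\Z$. For $\kappa=\sigma_0/n$ we obtain
\[
N(\lambda)-\kappa s=N(\lambda)\,\frac{\sigma-\sigma_0}{\sigma}=
\begin{cases}
N(\lambda)\cdot3t/(2+3t)&\text{in type }E_6,\\
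N(\lambda)\cdot4t/(3+4t)&\text{in type }E_7,
\end{cases}
\]
which lies in $D$. This proves Proposition~\ref{congr} and completes the proof of the theorem.\qed

\section{An application}\label{appl}

The ring $K_0(\gX)$ is the quotient of $\Z[T^*]$ by the ideal $(\tI^W)\cap\Z[T^*]$; see \cite{BDZ}, where finite sets of generators of this ideal are found in the cases mentioned in the introduction. Formula \eqref{ideal} gives such a set for every split semisimple $G$.

Put $h=[\Lambda:T^*]$. By a {\em product} we mean a product, possibly empty, of orbit sums of fundamental weights. Products form a $\Z$-basis of $R$ \cite[VI, \S3.4]{Bou}, and each lies in some $R_\chi$. Let $M_\chi\subseteq J_\chi$ be the subgroup of elements involving only products with at most $h$ factors. It is free of finite rank.

\begin{prop}
Choose a weight $\lambda_\chi$ in each coset $\chi$. Then the groups $e^{-\lambda_\chi}M_\chi$ generate the ideal $(\tI^W)\cap\Z[T^*]$ of $\Z[T^*]$.
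\end{prop}

\begin{proof}
By \eqref{ideal}, the ideal is generated by the elements $e^{-\lambda_\chi}x$ with $x\in J_\chi$. Suppose that $x$ involves a product with more than $h$ factors. By the pigeonhole principle this product can be written as $fg$, where $f\in R_0$ is a nonempty product with at most $h$ factors. Replace $fg$ by $\rk(f)g$. This keeps $x$ in $J_\chi$ and changes $e^{-\lambda_\chi}x$ by a $\Z[T^*]$-multiple of $f-\rk f\in M_0$. After finitely many such steps $x$ lies in $M_\chi$.
\end{proof}

\end{document}
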